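\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{introremark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\title{P\'olya inequalities near planar continua of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove both strict P\'olya inequalities, at every index, for all
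sufficiently thin neighborhoods of an arbitrary compact connected planar
set of finite length. The set may be curved or rough, and it may have
infinitely many branches and cycles. Both counting inequalities hold with
a gain of the order of the boundary term in Weyl's law. We also prove that
every bounded planar open set with $h$ holes satisfies
$|\Omega|\lambda_k\geq4\pi k-C\sqrt{hk}$, with an absolute constant $C$.
The proofs combine a quantitative form of the theorems of Tang and Wang
with an estimate for the spectral cost of a cut.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

This paper concerns P\'olya's inequalities on multiply connected planar
domains. Our main examples are thin neighborhoods of connected sets of
finite length, with no regularity assumed.

For a bounded open set $\Omega\subset\C$, let $\lambda_k$, $k\geq1$, be the
Dirichlet eigenvalues. When the Neumann spectrum is discrete, we enumerate
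it as $\mu_k$, $k\geq0$. P\'olya conjectured that
\begin{equation}\label{eq:polya}
 |\Omega|\mu_k\leq4\pi k\leq|\Omega|\lambda_k\qquad(k\geq1).
\end{equation}
If $N^D_\Omega(E)$ and $N^N_\Omega(E)$ count the eigenvalues not exceeding
$E$, this says that
\[
 N^D_\Omega(E)\leq W_\Omega(E)\leq N^N_\Omega(E),\qquad
 W_\Omega(E):=\frac{|\Omega|E}{4\pi}.
\]
Tiling domains were settled by P\'olya~\cite{polya} and
Kellner~\cite{kellner}, and the disk by Filonov, Levitin, Polterovich and
Sher~\cite{flps}. Tang and Wang recently proved the strict Dirichlet
inequality for all bounded simply connected planar domains~\cite{twD}, and
the strict Neumann inequality for those with Lipschitz boundary~\cite{twN}.

Less is known in the presence of holes. Concentric annuli are treated
in~\cite{flpsannuli,daisun}. Certain domains with small holes are covered
by~\cite{jianglin,hjlw} and by a remark in~\cite{twD}. For arbitrary
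bounded open sets the best Dirichlet bound known to us is that of
Speciel~\cite{speciel}, which yields
$|\Omega|\lambda_k\geq\frac23\cdot4\pi k$.

The closest earlier result is due to Liu and
Zhang~\cite[Theorem~1.1]{liuzhang}. They proved both strict inequalities on
thin neighborhoods of a finite connected polygonal graph. Their
decomposition into exact rectangles and fixed junctions requires straight
edges, and they point out that it gives no such result for general smooth
tubes. We remove every assumption on the graph except connectedness and
finite length. A \emph{continuum} is a compact connected set, and we write
\[
 \Omega_\varepsilon=\{x\in\C:\dist(x,\Gamma)<\varepsilon\}.
\]
This domain need not be Lipschitz, but its Neumann spectrum is discrete
(Section~\ref{sec:junctions}).

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\C$ be a continuum with $0<\HH(\Gamma)<\infty$. There are
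$\varepsilon_0,c_\Gamma>0$, depending only on $\Gamma$, such that for all
$0<\varepsilon<\varepsilon_0$ and $E>0$,
\begin{equation}\label{eq:main}
 N^D_{\Omega_\varepsilon}(E)\leq W_{\Omega_\varepsilon}(E)
   -c_\Gamma\min\{\sqrt E,\varepsilon E\},\qquad
 N^N_{\Omega_\varepsilon}(E)\geq W_{\Omega_\varepsilon}(E)+c_\Gamma\sqrt E.
\end{equation}
In particular,
\[
 |\Omega_\varepsilon|\mu_k(\Omega_\varepsilon)<4\pi k
 <|\Omega_\varepsilon|\lambda_k(\Omega_\varepsilon)
 \qquad(0<\varepsilon<\varepsilon_0,\ k\geq1).
\]
\end{theorem}

\begin{introremark}
The theorem covers all rectifiable closed curves and all finite connected
graphs with rectifiable edges, including edges that meet tangentially. It
also covers networks with infinitely many cycles. To our knowledge it is
new already when $\Gamma$ is a noncircular ellipse. Dropping the length
assumption would settle \eqref{eq:polya} for all smooth planar domains: take
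for $\Gamma$ the closure of the domain and let $\varepsilon\to0$.
\end{introremark}

Our second result has no thinness assumption. A \emph{hole} of $\Omega$ is
a bounded component of $\C\setminus\Omega$.

\begin{theorem}\label{thm:holes}
There is an absolute constant $C$ such that every bounded open set
$\Omega\subset\C$ with $h<\infty$ holes satisfies
\[
 |\Omega|\lambda_k(\Omega)\geq4\pi k-C\sqrt{hk}\qquad(k\geq1).
\]
\end{theorem}

This improves on the coefficient $2/3$ once $k$ exceeds a fixed multiple
of $h$. It also shows that the infimum of $|\Omega|\lambda_k$ over sets with
at most $h_k$ holes is asymptotic to $4\pi k$ whenever $h_k=o(k)$. We do not
prove \eqref{eq:polya} for general multiply connected domains, nor a Neumann
analogue of Theorem~\ref{thm:holes}.

As in~\cite{liuzhang}, the gain from long strips pays for the losses at
junctions. Here, however, the strips have rough sides and the junctions
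change with $\varepsilon$, so neither separation of variables nor a Weyl
remainder for a fixed domain is available. We use instead the unitary
boundary transport introduced by Tang and Wang. We bound the P\'olya deficit
from below by the trace norm distance from its monodromy to the identity,
and we estimate this distance on nearly straight strips.

Section~\ref{sec:preliminaries} collects standard facts.
Section~\ref{sec:transport} contains the trace norm estimate, which is
applied to strips in Section~\ref{sec:corridors}. Cuts are studied in
Section~\ref{sec:cuts}, and Theorem~\ref{thm:holes} follows in
Section~\ref{sec:holes}. Section~\ref{sec:junctions} treats the junctions,
and Section~\ref{sec:continua} proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Counting functions and cutoffs}
The letters $C,c$ denote positive absolute constants, and $\|\cdot\|_1$ is
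the trace norm. Counting functions add over components. If a bounded open
set has connected complement, its components are simply connected. When
$\Omega$ is understood, $d(x)=\dist(x,\C\setminus\Omega)$.

We use the cutoff profile $\varphi(s)=\min\{1,(2s-1)_+\}$. Let
$0<\delta\leq1/2$, and suppose that all $u$ in a linear space $V$ satisfy
$\|\nabla u\|\leq\sqrt E\|u\|$ and
\begin{equation}\label{eq:transfer}
 \|\nabla(u-\chi u)\|+\sqrt E\,\|u-\chi u\|
 \leq\frac{\delta}{10}\sqrt E\,\|u\|.
\end{equation}
Then $\chi V$ has the same dimension as $V$, and its Rayleigh quotients are
at most $(1+\delta)E$.

Three known inequalities will be needed. The Li--Yau bound~\cite{liyau}
gives $N^D_\Omega\leq2W_\Omega$. Ancona~\cite{ancona} proved that
$\|u/d\|^2\leq16\|\nabla u\|^2$ for $u\in H^1_0(\Omega)$ when $\Omega$ is
bounded and simply connected. Finally, for
$S(t)=\sum_{1\leq j\leq t}\sqrt{t^2-j^2}$,
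\begin{equation}\label{eq:sums}
 S(t)\leq\frac{\pi t^2}4-\frac t3\quad(t\geq1),\qquad
 t+S(t)\geq\frac{\pi t^2}4+\Bigl(1-\frac\pi4\Bigr)t\quad(t\geq0);
\end{equation}
see \cite[Lemma~3.2]{liuzhang} and \cite[Lemma~2.6]{hjlw}, respectively.

\subsection{An index formula}
Let $H_-$ and $H_+$ be the subspaces of $H^{1/2}(\partial\mathbb D;\C^n)$
spanned by the Fourier modes $m<0$ and $m\geq0$. Let $\mathbf G$ be a smooth
loop of invertible matrices, and let $\nu$ be the winding number of
$\det\mathbf G$. As maps from subspaces of $H^1(\mathbb D;\C^n)$ to $L^2$,
\begin{equation}\label{eq:index}
 \begin{aligned}
 &\bar\partial\text{ with boundary values in }\mathbf GH_-
   \text{ has index }\nu,\\
 &\partial\text{ with boundary values in }\mathbf GH_+
   \text{ has index }n-\nu.
 \end{aligned}
\end{equation}
Indeed, $\bar\partial:H^1\to L^2$ is onto, and its kernel is identified with
$H_+$. The first index is therefore that of the Toeplitz operator with
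symbol $\mathbf G^{-1}$, which equals $\nu$ by the Gohberg--Krein
theorem~\cite{gk}. The second follows by complex conjugation, since
$\overline{H_+}=e^{i\theta}H_-$. Bounded terms of order zero are compact
perturbations and do not affect these indices.

\subsection{Flat points of a continuum}
Let $\Gamma$ be a continuum of finite length. Connectedness gives
\begin{equation}\label{eq:lower-length}
 \HH(\Gamma\cap B(a,r))\geq r\qquad(a\in\Gamma,\ r\leq\tfrac12\diam\Gamma).
\end{equation}
Call $a\in\Gamma$ \emph{$(\tau,r_0)$-flat} if there is a line $\ell$ through
$a$ with the following properties for all $r\leq r_0$:
$\HH(\Gamma\cap B(a,r))\leq3r$, the set $\Gamma\cap B(a,r)$ lies within
$\tau r$ of $\ell$, and $\ell\cap B(a,r)$ lies within $\tau r$ of $\Gamma$.

For fixed $\tau>0$, the length of the set of nonflat points tends to zero
with $r_0$. To see this, recall that $\Gamma$ is a countable union of
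rectifiable arcs up to a null set, and has density one almost
everywhere~\cite[Chapter~3]{falconer}. At almost every point one of these
arcs has a two-sided tangent and accounts for length $(2-o(1))r$ in
$B(a,r)$. By \eqref{eq:lower-length} and density one, all of
$\Gamma\cap B(a,r)$ is then within $o(r)$ of that tangent.

\section{Simply connected pieces}\label{sec:transport}

Write $E=4\kappa^2$. Let $e_0,e_1,\ldots$ be the standard basis of $\ell^2$,
and let $T_De_j=e_{j+1}$. Define $T_N$ in the same way, except that
$T_Ne_0=\sqrt2\,e_1$. For a rectifiable Jordan curve $\gamma$, let $U_X$,
$X\in\{D,N\}$, be the unitary monodromy of
\begin{equation}\label{eq:transport}
 \dot\psi=\kappa\bigl(\dot\gamma\,T_X^*-\dot{\bar\gamma}\,T_X\bigr)\psi
\end{equation}
over one positive circuit. Rigid motions and changes of base point replace
$U_X$ by a unitary conjugate. Up to normalization, $U_D$ is the monodromy
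of~\cite{twD}; a weighted shift is used for the Neumann problem
in~\cite{twN}.

\begin{theorem}\label{thm:transport}
Let $P$ be a bounded simply connected domain. For the Neumann statements
assume that $H^1(P)\subset L^2(P)$ is compact. Then
$N^D_P\leq W_P\leq N^N_P$. If $\partial P$ is a rectifiable Jordan curve, then
\begin{equation}\label{eq:deficit}
 W_P(E)-N_P^D(E)\geq\frac{\|U_D-I\|_1}{2\pi},\qquad
 N_P^N(E)-W_P(E)\geq\frac{\|U_N-I\|_1}{2\pi}.
\end{equation}
\end{theorem}

The first assertion is essentially the non-strict form of the theorems
of~\cite{twD,twN}, where the role of the commutator $[T_X^*,T_X]$ was
discovered. We give a different proof, which yields \eqref{eq:deficit}. It
uses H\"ormander's $L^2$ method~\cite{hormander} with a boundary condition of
Atiyah--Patodi--Singer type~\cite{aps}.

\begin{proof}
In Steps~1--3, $P=F(\mathbb D)$ with $F$ conformal near
$\overline{\mathbb D}$, and $\gamma(\theta)=F(e^{i\theta})$. Thus
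\eqref{eq:index} applies on $P$. We abbreviate $W=W_P(E)$.

\step{Step 1: a model of finite rank.}
On $\C^n$ set $Te_{j-1}=\sqrt{1-j/n}\,e_j$ for $1\leq j<n$, and
$Te_{n-1}=0$. Then $[T^*,T]=\Pi_0-1/n$, where $\Pi_0$ projects onto $e_0$.
With $b=\kappa^2/(2n)$, define
\[
 \cD'=\partial-\kappa T^*+b\bar z,\qquad \cD''=\bar\partial+\kappa T-bz.
\]
These are the two parts of a unitary connection, and
$[\cD',\cD'']=-\kappa^2\Pi_0$. Let
$\cD_\theta=\dot\gamma\cD'+\dot{\bar\gamma}\cD''$ along the boundary.
Stokes' theorem gives, for $\phi\in H^1(P;\C^n)$,
\begin{equation}\label{eq:bochner}
 \|\cD''\phi\|^2=\|\cD'\phi\|^2+\kappa^2\|\phi_0\|^2+\cB(\phi),\qquad
 \cB(\phi)=\frac12\int_0^{2\pi}\langle i\cD_\theta\phi,\phi\rangle\,d\theta.
\end{equation}
Note that $\cD'\phi=0$ and $\phi_0=0$ force $\phi_1,\phi_2,\ldots$ to vanish
in turn.

Let $\cD_\theta G=0$ with $G(0)=I$. Since $\tr T=0$ and
$\oint\bar z\,dz=2i|P|$, the argument of $\det G$ changes by
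$-4nb|P|=-2\pi W$ over one circuit. Write $G(2\pi)=e^{-2\pi i\beta}$, where
$\beta$ is Hermitian with spectrum in $[0,1)$. The loop
$\mathbf G=G(\theta)e^{i\theta\beta}$ is smooth, and its determinant has
winding number $\tr\beta-W$. Moreover,
\[
 \cB\Bigl(\mathbf G\sum_mg_me^{im\theta}\Bigr)
 =-\pi\sum_m\langle(m+\beta)g_m,g_m\rangle.
\]
Hence $\cB\geq0$ on $\mathbf GH_-$ and $\cB\leq0$ on $\mathbf GH_+$. Both
$\tr\beta$ and $\tr(I-\beta)$ are at least $\|G(2\pi)-I\|_1/(2\pi)$.

As $n\to\infty$, the Dyson series shows that $(G(2\pi)-I)\oplus0$ tends
weakly to $U_D-I$. The trace norm is lower semicontinuous under this
convergence.

\step{Step 2: the Dirichlet count.}
Consider $\cD''$ with boundary values in $\mathbf GH_-$. It is injective by
\eqref{eq:bochner}, so its range has codimension $W-\tr\beta$. Suppose that
$0\neq u\in H^1_0(P)$ and that $ue_0=\cD''\phi$ lies in this range. Then
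$(\bar\partial-bz)\phi_0=u$, and \eqref{eq:bochner} gives
$\kappa\|\phi_0\|\leq\|u\|$. Therefore
\[
 \|u\|^2=-\langle\phi_0,(\partial+b\bar z)u\rangle
 \leq\kappa^{-1}\|u\|\Bigl(\tfrac12\|\nabla u\|+b\sup_P|z|\,\|u\|\Bigr).
\]
For large $n$ this is impossible if $u$ is a combination of eigenfunctions
with eigenvalues below $E$. Letting $n\to\infty$, we obtain
\begin{equation}\label{eq:open-count}
 \#\{j:\lambda_j(P)<E\}\leq W-\|U_D-I\|_1/(2\pi).
\end{equation}

\step{Step 3: the Neumann count.}
Let $\cD'\psi=0$ and $u=\psi_0$. Put $\partial_b=\partial+b\bar z$ and
$\bar\partial_b=\bar\partial-bz$, and let $\cB_0$ be the boundary form of this
scalar connection. From \eqref{eq:bochner} and its scalar analogue,
\[
 \cB(\psi)\geq\|\bar\partial_bu\|^2-\kappa^2\|u\|^2,\qquad
 \cB_0(u)=\|\bar\partial_bu\|^2-\|\partial_bu\|^2-2b\|u\|^2.
\]
Let $\Theta=\operatorname{diag}(\sqrt2,1,\ldots,1)$. Use a tilde for the
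boundary objects obtained by multiplying the first weight of $T$ by
$\sqrt2$. Comparing terms gives
\[
 \widetilde\cB(\Theta^{-1}\psi)=\cB(\psi)-\tfrac12\cB_0(u)
 \geq\tfrac12\|\bar\partial_bu\|^2+\tfrac12\|\partial_bu\|^2-\kappa^2\|u\|^2.
\]
The discussion of $G$ and $\beta$ in Step~1 applies unchanged to
$\widetilde G$ and $\widetilde\beta$, with limit $U_N$. If the boundary values
of $\psi$ lie in $\Theta\widetilde{\mathbf G}H_+$, the left side is
nonpositive, and so
\[
 \tfrac12\|\nabla u\|\leq\bigl(\kappa+b\sup_P|z|\bigr)\|u\|.
\]
By \eqref{eq:index}, such $\psi$ form a space of dimension at least
$W+\tr(I-\widetilde\beta)$. The map $\psi\mapsto u$ is injective. Min--max and
the limit $n\to\infty$ give the Neumann part of \eqref{eq:deficit}.

\step{Step 4: exhaustion.}
For general $P$, take a Riemann map $F$ and put $P_r=F(r\mathbb D)$. Then
$\lambda_k(P_r)\to\lambda_k(P)$ as $r\uparrow1$. Also
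$\mu_k(P)\leq\liminf\mu_k(P_r)$. Indeed, extend orthonormal eigenfunctions of
$P_r$ to $P$ by inversion in the circle $|z|=r$. This at most doubles their
energies, so by the Poincar\'e inequality the extensions are bounded in
$H^1(P)$. By compactness a subsequence converges in $L^2(P)$ to an
orthonormal family, and the energy is lower semicontinuous on each $P_{r'}$.

If $\partial P$ is a rectifiable Jordan curve, then $F'$ belongs to the Hardy
space $H^1$. The curves $F(re^{i\theta})$ thus converge in $W^{1,1}$, and
their monodromies converge in norm. Both estimates pass to the limit; for
other $P$ we discard the trace norms. Finally, apply \eqref{eq:open-count} at
energies decreasing to $E$.
\end{proof}

\section{Corridors}\label{sec:corridors}

An \emph{$(M,\sigma)$-corridor} of width one is a domain congruent to
\[
 R=\{(x,y):0<x<M,\ f(x)<y<g(x)\},
\]
where $|f|\leq\sigma$, $|g-1|\leq\sigma$, and $f,g$ have Lipschitz constants
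at most $\sigma$. Corridors of other widths are obtained by dilation.

\begin{proposition}\label{prop:corridor}
There are absolute constants $c_0,M_0>0$ with the following property. For
each $M\geq M_0$ there is $\sigma\in(0,1/10)$ such that every
$(M,\sigma)$-corridor $R$ of width one satisfies, for all $E>0$,
\[
 W_R(E)-N^D_R(E)\geq c_0M\min\{\sqrt E,E\},\qquad
 N_R^N(E)-W_R(E)\geq c_0M\sqrt E.
\]
\end{proposition}

\begin{proof}
At high energies we show that the monodromy displaces many wave packets.

\step{Step 1: doubling.}
On $\ell^2(\Z)$ let $\cS e_j=e_{j+1}$, $Je_j=je_j$ and
$\mathcal Re_j=e_{-j}$. Define $Te_j=e_{j+1}$ for $j>0$, $Te_j=e_{j-1}$ for
$j<0$, and $Te_0=e_1+e_{-1}$. The restrictions of $T$ to odd and even
sequences are $T_D$ and $T_N$. After conjugation by
$\operatorname{diag}(i^j)$, the two equations \eqref{eq:transport} are the
odd and even parts of
\begin{equation}\label{eq:doubled}
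 \dot\psi=\kappa(i\dot xX+\dot yY)\psi,\qquad X=\cS+\cS^*,\quad Y=T-T^*.
\end{equation}
Here $[\cS,X]=0$ and $[J,X]=\cS-\cS^*$. Both $Y$ and $[J,Y]$ have norm at most
$2$, and $[J,Y]=\pm X$ on sequences supported in $\pm j\geq1$. Finally,
$[\cS,Y]=\Pi[\cS,Y]\Pi$, where $\Pi$ projects onto $|j|\leq2$.

Two paths lead from the lower left to the upper right corner of $R$. Path $A$
follows the left end and then the top. Path $B$ follows the bottom and then
the right end. The monodromy of \eqref{eq:doubled} is $U=G_A^{-1}G_B$, where
$G_A,G_B$ are the transports along these paths.

\step{Step 2: wave packets.}
Let $p\geq100$ be an integer. Take a maximal collection of disjoint blocks of
$p$ consecutive integers in $[-\kappa M/2,-\kappa M/4]$. For each block and
each $\vartheta\in(2\pi/p)\Z\cap[\pi/6,\pi/3]$, let
$\psi_j=p^{-1/2}e^{ij\vartheta}$ on the block and $\psi_j=0$ elsewhere. For
large $\kappa$ this is an orthonormal family of $r\geq\kappa M/100$ vectors.

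Transport each packet along $A$ and along $B$. Let $q$ start at the center of
its block and move with velocity $2\kappa\sin\vartheta$ per unit of $x$ on the
long sides. Per unit of $y$, its velocity is $-2\kappa\cos\vartheta$ on the
left end and $2\kappa\cos\vartheta$ on the right end. For $M\geq40$ the final
values satisfy
\begin{equation}\label{eq:separated}
 q_B-q_A\geq\kappa,\qquad q_A+q_B\geq\kappa.
\end{equation}
Put $\xi=\|(\cS-e^{-i\vartheta})\psi\|$ and $\zeta=\|(J-q)\psi\|$. Initially
$\xi^2=2/p$ and $\zeta\leq p$. The commutators in Step~1 give
\begin{equation}\label{eq:xi}
 |(\xi^2)^{\textstyle\cdot}|\leq8\kappa|\dot y|\,\|\Pi\psi\|^2,\qquad
 |\dot\zeta|\leq
 \begin{cases}
 2\kappa\xi+2\kappa\sigma&\text{on the long sides},\\
 2\kappa\xi+4\kappa\|1_{j\geq0}\psi\|&\text{on the left end},\\
 2\kappa\xi+4\kappa\|1_{j\leq0}\psi\|&\text{on the right end}.
 \end{cases}
\end{equation}
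The transported packets stay orthonormal, so the sum of $\|\Pi\psi\|^2$ over
the family never exceeds $5$.

\step{Step 3: the error terms.}
Averages below are over the family, and $o(1)$ refers to $\kappa\to\infty$
with $M,p$ fixed. On the left end, $\|e^JYe^{-J}\|\leq4$ gives
$\|e^J\psi\|\leq e^{8\kappa-\kappa M/4}\leq e^{-2\kappa}$. The terms
$\|\Pi\psi\|$ and $\|1_{j\geq0}\psi\|$ are therefore exponentially small
there.

On a long side, the average of $\xi^2$ changes by at most
$40\kappa\sigma M/r\leq C\sigma$. Before the right end, the root mean square
of $\zeta$ is thus at most $C\kappa(Mp^{-1/2}+M\sigma^{1/2}+o(1))$.

On the right end, the average of $\xi^2$ changes by at most
$80\kappa/r\leq C/M$. Also $q\geq\kappa M/2$ there, so that
$\|1_{j\leq0}\psi\|\leq2\zeta/(\kappa M)$. By Gronwall's inequality, the final
values $\zeta_A,\zeta_B$ have root mean squares at most
\[
 C\kappa\bigl(M^{-1/2}+Mp^{-1/2}+M\sigma^{1/2}+o(1)\bigr).
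\]
Take $M$ large, then $p$ large and $\sigma$ small, and then $E\geq E_1(M)$.
The average of $\zeta_A+\zeta_B$ is now at most $\kappa/4$.

\step{Step 4: the trace norm.}
If unit vectors $v,v'$ satisfy $\|(J-q)v\|=\zeta$ and $\|(J-q')v'\|=\zeta'$,
then $|q-q'|\,|\langle v,v'\rangle|\leq\zeta+\zeta'$. Apply this to $G_B\psi$
and $G_A\psi$, and to $G_B\psi$ and $\mathcal RG_A\psi=G_A\mathcal R\psi$.
By \eqref{eq:separated}, the average of
$|\langle U\psi,\psi\rangle|+|\langle U\psi,\mathcal R\psi\rangle|$ is at most
$1/2$. The vectors $\psi^\pm=(\psi\pm\mathcal R\psi)/\sqrt2$ form orthonormal
families in the even and odd subspaces, and
\[
 \langle U\psi^\pm,\psi^\pm\rangle
 =\langle U\psi,\psi\rangle\pm\langle U\psi,\mathcal R\psi\rangle.
\]
Hence $\|U_X-I\|_1\geq r/2\geq M\sqrt E/400$ for $X=D,N$.
Theorem~\ref{thm:transport} proves the proposition for $E\geq E_1$.

\step{Step 5: bounded energies.}
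For the rectangle $(0,M)\times(0,1)$ and $t=\sqrt E/\pi$, we have
$N^D\leq MS(t)$ and $N^N\geq M(t+S(t))$. By \eqref{eq:sums}, both assertions
hold for the rectangle, with an absolute constant. The map
$(x,y)\mapsto(x,f+y(g-f))$ changes the area and all eigenvalues by factors
$1+O(\sigma)$. This costs at most $C\sigma ME$ in each deficit, which is
absorbed for $E\leq E_1$ after decreasing $\sigma$.
\end{proof}

\section{The cutting estimate}\label{sec:cuts}

A \emph{cut} of $\Omega$ is an open segment in $\Omega$ with endpoints on
$\partial\Omega$. We use the same letter for a family of cuts and for its
union.

\subsection{Two kinds of cuts}
The first kind comes from a minimal spanning tree. Arguments of this type are
classical for finite point sets; compare~\cite{gilbertpollak}.

\begin{lemma}[Spanning cuts]\label{lem:spanning}
Let $\Omega$ be a bounded open set with $h<\infty$ holes. There is a family
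$\Sigma$ of $h$ cuts, of total length $\ell$, such that:
\begin{enumerate}
\item $\Omega\setminus\Sigma$ has connected complement;
\item each cut is a diameter of an open disk contained in $\Omega$, and each
disk $B(x,d(x)/2)$ meets at most $C$ cuts;
\item $\ell\leq C\sqrt{h|\Omega|}$;
\item $\ell\leq2\HH(Z)$ for every compact $Z$ such that
$Z\cup(\C\setminus\Omega)$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a minimal spanning tree on the components of $\C\setminus\Omega$, with
their mutual distances as weights. Realize each edge by a shortest segment.
This gives (1). Removing an edge $ab$ splits $\C\setminus\Omega$ into closed
sets $A\ni a$ and $B\ni b$, and minimality gives $\dist(A,B)=|a-b|$. Every
other edge has both ends in $A$ or both in $B$. A point of the open disk with
diameter $ab$ is closer than $|a-b|$ to both $a$ and $b$, so it belongs
to~$\Omega$.

Put $\rho=d(x)$. A cut meeting $B(x,\rho/2)$ has length at least $\rho$ and an
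endpoint within $2\rho$ of $x$. If there are more than $C$ such cuts, two of
them, $ab$ and $a'b'$, have $|a-a'|\leq\rho/10$ and unit directions within
$1/10$ of each other. Say $|a-b|\geq|a'-b'|$. Then $|a-a'|$ and $|b-b'|$ are
both less than $|a-b|$. This forces $a'\in A$ and $b'\in B$, a contradiction,
and proves (2).

By (2), the disks of radii $\ell_i/10$ about the midpoints of the cuts have
bounded overlap, where $\ell_i$ are their lengths. Thus
$\sum\ell_i^2\leq C|\Omega|$, and (3) follows by Cauchy--Schwarz.

Let $\nu(s)$ be the number of components of $\{d\leq s\}$. Exactly $\nu(s)-1$
cuts are longer than $2s$. If $\nu(s)\geq2$, then $Z$ meets the boundary of
each component. The coarea inequality gives
$\ell=2\int_0^\infty(\nu(s)-1)\,ds\leq2\HH(Z)$.
\end{proof}

A cut is \emph{clean of width $w$} if, after a rigid motion,
\[
 \Omega\cap\bigl((-w,w)\times(-w,2w)\bigr)=\{|x|<w,\ f(x)<y<g(x)\}
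\]
and the cut is the section $x=0$ of this set. Here $|f|,|g-w|\leq w/10$, and
$f,g$ have Lipschitz constants at most $1/10$. In a family of clean cuts, the
boxes are required to be disjoint.

\subsection{The cost of a cut}

\begin{theorem}\label{thm:cut}
Let $E>0$ and $0<\delta\leq1/2$. Let $\Sigma$ consist of $m$ cuts of total
length $\ell$ in a bounded open set $\Omega$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\Sigma$ is given by Lemma~\ref{lem:spanning}, and all holes have
diameter greater than $4/\sqrt E$.
\item[(b)] $\Sigma$ is a family of clean cuts of width $w\geq\delta/\sqrt E$.
\end{enumerate}
Then, with $K=C(\ell\sqrt E+m\log^2(1/\delta))$,
\begin{equation}\label{eq:cutD}
 N^D_\Omega(E)\leq N^D_{\Omega\setminus\Sigma}((1+\delta)E)+K.
\end{equation}
In case \textup{(b)}, if $H^1(\Omega)\subset L^2(\Omega)$ is compact, then also
\begin{equation}\label{eq:cutN}
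 N^N_{\Omega\setminus\Sigma}(E)\leq N^N_\Omega((1+\delta)E)+K.
\end{equation}
\end{theorem}

\begin{proof}
Scale so that $E=1$. Let $V$ be the span of the eigenfunctions counted on the
left of \eqref{eq:cutD} or \eqref{eq:cutN}. In the latter case the spectrum is
discrete, since $\Omega\setminus\Sigma$ is Lipschitz on each side of each cut.
We find a subspace of codimension at most $K$ on which a cutoff vanishing near
$\Sigma$ satisfies \eqref{eq:transfer}. Let $r=\delta^{C_1}$, with $C_1$ a
large absolute constant, and let $\eta=r^6$.

\step{Step 1: away from the endpoints.}
We use the harmonic extension of sums of eigenfunctions, as
in~\cite{jerisonlebeau}. For $u=\sum c_ju_j\in V$, with eigenvalues $\nu_j$,
put
\[
 v(x,s)=\sum c_j\cosh(s\sqrt{\nu_j})u_j(x),\qquad
 u^*(x)^2=\int_{-\infty}^\infty e^{-4|s|}|v(x,s)|^2\,ds.
\]
Then $v$ is harmonic and $\|u^*\|\leq\|u\|$. In the Neumann case we treat the
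two sides of each cut separately, extending the eigenfunctions by even
reflection.

On a cut, $d$ is comparable to the distance from the nearer endpoint. Cover
the points at distance at least $r/4$ from the endpoints by Whitney intervals
$I$, with centers $x_I$ and lengths $c\rho_I$, where $\rho_I=d(x_I)/4$. A cut
of length $\ell_i$ needs at most $C\log(2+\ell_i/r)$ intervals, whose lengths
add up to at most $C\ell_i$. The disks $B_I=B(x_I,\rho_I)$ have bounded
overlap, by Lemma~\ref{lem:spanning}(2) or by disjointness of the boxes.

Suppose that $u|_I$ vanishes to order $p_I$ at $x_I$. If $c$ is small, the
interior estimates for derivatives of $v$ and Taylor's formula give
\[
 \sup_I|u|\leq C2^{-p_I}\rho_I^{-3/2}e^{2\rho_I}\|u^*\|_{L^2(B_I)}.
\]
With $p_I=\lceil C(\rho_I+\log(1/r))\rceil$ we therefore get
\begin{equation}\label{eq:small-trace}
 \int_I|u|^2\leq\eta^2\|u^*\|_{L^2(B_I)}^2.
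\end{equation}
We impose these conditions for all $I$. Their number is at most
$C(\ell+m\log^2(1/r))\leq K$.

Let $S_I$ be the rectangle of half-width $\eta$ around $I$. For $x\in S_I$,
the interior estimate on a disk of radius $\rho'=\min\{\rho_I,1\}/2$ gives
$|\nabla u(x)|^2\leq Cr^{-5}\|u^*\|^2_{L^2(B(x,\rho'))}$. Integrating, we
bound $\int_{S_I}|\nabla u|^2$ by $C\eta r^{-5}\|u^*\|^2_{L^2(B_I)}$. Together
with \eqref{eq:small-trace} and integration across $S_I$, this yields
\begin{equation}\label{eq:middle}
 \sum_I\int_{S_I}\bigl(|\nabla u|^2+\eta^{-2}|u|^2\bigr)\leq Cr\|u\|^2.
\end{equation}

\step{Step 2: the endpoints in case \textup{(a)}.}
We follow the boundary decay argument of Davies~\cite{davies}. The
intersection of $\Omega$ with a disk of radius $2$ has connected complement.
Ancona's inequality and a quadratic partition of unity thus give
$\|\phi/d\|^2\leq16\|\nabla\phi\|^2+C\|\phi\|^2$ on $H_0^1(\Omega)$.

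Put $\omega=\min\{1,\max\{d,r\}\}^{-1/8}$. Then $|\nabla\omega|\leq\omega/(8d)$
and $\omega^2\leq1+\omega/d$. Since $\|\Delta u\|\leq\|u\|$,
\[
 \|\nabla(\omega u)\|^2
 =\operatorname{Re}\langle-\Delta u,\omega^2u\rangle+\|u\nabla\omega\|^2
 \leq\|u\|\,\|\omega^2u\|+\tfrac1{64}\|\omega u/d\|^2.
\]
Taking $\phi=\omega u$, we find
$\|\omega u/d\|^2\leq C\|u\|\,\|\omega^2u\|\leq C\|u\|(\|u\|+\|\omega u/d\|)$.
So $\|\omega u/d\|$ and $\|\nabla(\omega u)\|$ are at most $C\|u\|$. With
$d_*=d$ and $\alpha=1/4$, it follows that
\begin{equation}\label{eq:ends}
 \int_{d_*<r}\bigl(|\nabla u|^2+r^{-2}|u|^2\bigr)
 \leq C(r/\delta)^\alpha\|u\|^2.
\end{equation}

\step{Step 3: the endpoints in case \textup{(b)}.}
Now let $d_*$ be the distance to the set of endpoints. For an endpoint $a$ and
$s\leq s_0=\min\{1,w/4\}$, let $A_s=\Omega\cap B(a,s)$. In the Neumann case,
take instead the part of this set on one side of the cut. These are uniformly
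Lipschitz sectors. Put $e(s)=\int_{A_s}|\nabla u|^2$.

Integrate $\Delta u$ by parts against $u-u_s$, where $u_s=0$ in the Dirichlet
case and $u_s$ is the mean of $u$ on the circular arc in the Neumann case.
The Poincar\'e inequalities on the arc and on $A_s$ give
\[
 e(s)\leq Cse'(s)+Cs^2\|\Delta u\|^2_{L^2(A_{s_0})}\quad\text{for a.e. }s.
\]
Hence $e(r)\leq C(r/s_0)^\alpha\bigl(e(s_0)+\|\Delta u\|^2_{L^2(A_{s_0})}\bigr)$
for an absolute $\alpha\in(0,1)$.

In the Dirichlet case $r^{-2}\int_{A_r}|u|^2\leq Ce(r)$. In the Neumann case
we must add $Cr^{-1}\int|u|^2$, taken over the part of the cut with
$r/2<d_*<r$; this term is controlled by \eqref{eq:small-trace}. Summing over
the endpoints and using $s_0\geq\delta/4$, we obtain \eqref{eq:ends} again.

\step{Step 4: the cutoff.}
Let $\chi=\varphi(d_*/r)\,\varphi(\dist(\cdot,\Sigma)/\eta)$. By
\eqref{eq:middle} and \eqref{eq:ends}, condition \eqref{eq:transfer} holds if
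$C_1$ is large. Since $\chi$ vanishes near $\Sigma$, the function $\chi u$
belongs to $H^1_0(\Omega\setminus\Sigma)$ in the Dirichlet case and to
$H^1(\Omega)$ in the Neumann case. Min--max completes the proof.
\end{proof}

\section{Domains with finitely many holes}\label{sec:holes}

Let $\Omega$ have $h$ holes, all of diameter greater than $4/\sqrt E$.
Theorems~\ref{thm:cut}(a) and~\ref{thm:transport} give, for
$0<\delta\leq1/2$,
\begin{equation}\label{eq:holes}
 N^D_\Omega(E)\leq(1+\delta)W_\Omega(E)
 +C\bigl(\ell\sqrt E+h\log^2(1/\delta)\bigr),
\end{equation}
where $\ell$ is the length in Lemma~\ref{lem:spanning}. A hole of diameter at
most $4/\sqrt E$ has area at most $4\pi/E$. Filling it does not decrease
$N^D(E)$, and it increases $W(E)$ by at most one.

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Write $W=W_\Omega(E)$. We claim that $N^D_\Omega(E)\leq W+C\sqrt{hW}$. For
$h=0$ this follows from Theorem~\ref{thm:transport}. If $W\leq4h$, it follows
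from the Li--Yau bound. Otherwise fill the holes of diameter at most
$4/\sqrt E$, and apply \eqref{eq:holes} with $\delta=\sqrt{h/W}$.
Lemma~\ref{lem:spanning}(3) gives $\ell\sqrt E\leq C\sqrt{hW}$. Each of $h$,
$\delta W$ and $h\log^2(1/\delta)$ obeys the same bound, which proves the
claim. At $E=\lambda_k$, either $W\geq k$ or $k\leq W+C\sqrt{hk}$.
\end{proof}

\section{Rough junctions}\label{sec:junctions}

In this section $\Omega$ is the open unit neighborhood of a continuum
$\Gamma$. Choose a maximal $1/4$-separated set $\{a_i\}\subset\Gamma$ and put
$\Gamma_i=\Gamma\cap\overline B(a_i,1/4)$. The unit neighborhoods $P_i$ of the
sets $\Gamma_i$ are called \emph{cells}. They cover $\Omega$.

For nonempty compact $A\subset\overline B(0,1/4)$ and $1/2\leq s\leq2$, the
$s$-neighborhood of $A$ is star-shaped about $0$. Its radial function in the
direction $e$ is
\[
 \max_{a\in A}\Bigl(a\cdot e+\sqrt{s^2-|a|^2+(a\cdot e)^2}\Bigr),
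\]
which is uniformly Lipschitz in $(s,e)$. So $\{\dist(\cdot,A)=s\}$ is a Jordan
curve of length at most $C$, and $\{1\leq\dist(\cdot,A)\leq1+\delta\}$ has area
at most $C\delta$ for $\delta\leq1$. In particular, $\Omega$ is a finite union
of Lipschitz domains, and $H^1(\Omega)\subset L^2(\Omega)$ is compact.

The next lemma is an analogue of Dudley's approximation of convex
bodies~\cite{dudley}.

\begin{lemma}\label{lem:disks}
For $0<\delta\leq1$ there is a set $A_i\subset\Gamma_i$ of at most
$C\delta^{-1/2}$ points such that $\dist(\cdot,A_i)\leq1+\delta$ on
$\overline{P_i}$.
\end{lemma}

\begin{proof}
Consider the pairs $(x,a)$ with $x\in\partial P_i$, $a\in\Gamma_i$ and
$|x-a|=1$. Their midpoints lie on the curve $\{\dist(\cdot,\Gamma_i)=1/2\}$.
Select at most $C\delta^{-1/2}$ pairs whose midpoints form a
$\sqrt\delta$-net among all midpoints, and let $A_i$ consist of the selected
points $a$. For two pairs with midpoints $m,m'$,
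\[
 |x'-a|^2+|x-a'|^2-2=2(x-x')\cdot(a-a')\leq2|m-m'|^2.
\]
Since $|x-a'|\geq1$, we get $|x'-a|\leq1+\delta$ whenever
$|m-m'|\leq\sqrt\delta$. This proves the assertion on $\partial P_i$, and
star-shapedness extends it to $\overline{P_i}$.
\end{proof}

The following estimate replaces the Weyl remainder for fixed junctions. It is
essential that it contains no logarithm.

\begin{proposition}\label{prop:junction}
Let $\Sigma$ be a finite family of clean cuts of width $2$ in $\Omega$. Let
$G$ be a union of components of $\Omega\setminus\Sigma$ that meets at most $n$
cells. For $t\geq t_0>0$,
\[
 |N^D_G(t^2)-W_G(t^2)|\leq C(t_0)\,nt.
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $t_0$. Put $\delta=\min\{1/2,1/t\}$, and
choose the sets $A_i$ of Lemma~\ref{lem:disks}. At most $Cn$ cuts meet
$\overline G$.

\step{Step 1: the upper bound.}
Let $A$ be the union of the $A_i$ over the cells meeting $G$, and put
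$\Phi=\dist(\cdot,A)$. Consider a hole $H$ of $G$. Its boundary lies in
$\partial G$, so $\Phi\leq1+\delta$ on $\partial H$. There are three
possibilities.

If $H$ meets $\Omega$, then by connectedness of $\Omega$ it contains a cut
meeting $\overline G$. There are at most $Cn$ such holes. If $\Phi>1+\delta$
somewhere on $H$, then $\Phi$ has a local maximum inside $H$. This maximum is
a vertex of the Voronoi diagram of $A$, and there are at most $2\#A$ such
vertices. All remaining holes lie in $\{1\leq\Phi\leq1+\delta\}$, and their
total area is at most $Cn\delta$.

Fill the holes of the last kind, and then all holes of diameter at most $4/t$.
The resulting open set $G'$ has $h\leq Cn\delta^{-1/2}$ holes. It satisfies
$W_{G'}(t^2)\leq W_G(t^2)+Cnt$ and $|G'|\leq Cn$.

Let $Z_1$ be the union of the boundaries of the cells meeting $G$ and of the
closed cuts meeting $\overline G$. It contains $\partial G$, and it has length
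at most $Cn$ and at most $Cn$ components. Hence $G'\setminus Z_1$ has at most
$Cn$ holes, and its spanning cuts have length at most $Cn$ by
Lemma~\ref{lem:spanning}(3). Adding them to $Z_1$ gives a set $Z$ as in
Lemma~\ref{lem:spanning}(4) for $G'$. So \eqref{eq:holes} applies to $G'$ with
$\ell\leq Cn$. Since $\delta^{-1/2}\log^2(1/\delta)\leq C/\delta\leq Ct$, the
upper bound follows.

\step{Step 2: cutting a square.}
Let $Q$ be a square of the unit grid that meets $G$, and let $Q_0$ be the
concentric open square of side $10$. At most $C$ cells and cuts meet $Q$. For
each of these cells let $P_i'\subset P_i$ be the unit neighborhood of $A_i$.
Then $|P_i\setminus P_i'|\leq C\delta$. Moreover, $\partial P_i'$ consists of at
most $C\delta^{-1/2}$ circular arcs, because each Voronoi edge of $A_i$ meets
it at most twice.

Let $Z$ be the union of these curves $\partial P_i'$, these closed cuts,
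$\partial Q$, and segments joining each of them to $\partial Q_0$. It consists
of at most $C\delta^{-1/2}$ arcs and segments, of total length at most $C$. All
components of $Q_0\setminus Z$ are simply connected. We claim that
\begin{equation}\label{eq:square}
 N^D_{Q_0\setminus Z}(t^2)\geq W_{Q_0}(t^2)-Ct.
\end{equation}

Let $V$ be spanned by the Dirichlet eigenfunctions of $Q_0$ with eigenvalues at
most $t^2/(1+\delta)$. Lattice counting gives $\dim V\geq W_{Q_0}(t^2)-Ct$.
Each $u\in V$ is a trigonometric polynomial, with
\[
 |u(z)|\leq C(1+t)e^{t|\operatorname{Im}z|}\|u\|\quad(z\in\C^2),\qquad
 \sup_{Q_0}|\nabla u|\leq C(1+t)^2\|u\|.
\]
Let $\eta=(2+t)^{-C_2}$. Parametrize an arc or segment of length $l$ by
arclength. The restriction of $u$ extends holomorphically to the disk of radius
$l$ about the midpoint, where it is bounded by $C(1+t)e^{Ctl}\|u\|$. If it
vanishes to order $\lceil C(tl+\log(1/\eta))\rceil$ at the midpoint, Schwarz's
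lemma gives $|u|\leq\eta\|u\|$ on the arc.

Impose these conditions on all arcs and segments. Their number is at most
$C(t+\delta^{-1/2}\log(2+t))\leq Ct$. The $\eta$-neighborhood of $Z$ has area
at most $C\eta$. So for $\chi=\varphi(\dist(\cdot,Z)/\eta)$ we have
$\|u-\chi u\|_{H^1}^2\leq C\eta(1+t)^4\|u\|^2$. For large $C_2$ this gives
\eqref{eq:transfer}, and \eqref{eq:square} follows.

\step{Step 3: the lower bound.}
Let $G_Q$ be the union of the components of $Q_0\setminus Z$ contained in
$G\cap Q$. Up to a null set it contains $G\cap Q\cap\bigcup_iP_i'$, so
$|G_Q|\geq|G\cap Q|-C\delta$. Apply the upper bound of
Theorem~\ref{thm:transport} to all the other components, and subtract it from
\eqref{eq:square}. We get
\[
 N^D_{G_Q}(t^2)\geq W_{G_Q}(t^2)-Ct\geq W_{G\cap Q}(t^2)-Ct.
\]
The sets $G_Q$ are disjoint subsets of $G$, and there are at most $Cn$ of them.
Summing proves the lower bound.
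\end{proof}

\section{Neighborhoods of continua}\label{sec:continua}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\HH(\Gamma)$. Let $F$ be the set of $(\tau,r_0)$-flat points, and let
$\theta=\HH(\Gamma\setminus F)/L\leq1/2$. The parameters will be fixed in the
order
\[
 t_0,\quad\gamma,\quad M,\quad\sigma,\quad\tau,\quad r_0,\quad\varepsilon_0.
\]
Here $t_0\leq1/2$ is a small absolute constant required in Steps~3 and~4, and
$\sigma$ comes from Proposition~\ref{prop:corridor}. By decreasing $r_0$ we can
make $\theta$ as small as we wish.

Dilate by $1/\varepsilon$, keeping the names $\Gamma$ and $F$. The domain
$\Omega$ is now the unit neighborhood of $\Gamma$. The length is
$\Lambda=L/\varepsilon$, flatness hol$ $ds up to the scale
$\rho=r_0/\varepsilon$, and the energy is $t^2=\varepsilon^2E$. By
\eqref{eq:lower-length} there are at most $C\Lambda$ cells, so
$|\Omega|\leq C\Lambda$. Call the cell $P_i$ \emph{bad} if $\Gamma_i$ contains
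no flat point. Again by \eqref{eq:lower-length}, there are at most
$C\theta\Lambda$ bad cells.

\step{Step 1: the decomposition.}
Let $K=200M$, and use coordinates centered at a flat point, with its line as
horizontal axis. In $B(0,2K)$, the set $\Gamma$ and the axis lie within
$2K\tau$ of each other. Each vertical section of $\Omega\cap(-K,K)^2$ is then
an interval $(f(x),g(x))$, where
\[
 g(x)=\max_a\Bigl(a_2+\sqrt{1-(x-a_1)^2}\Bigr)
\]
and $a$ runs over the points of $\Gamma\cap B(0,2K)$ with $|x-a_1|\leq1$. The
maximum is attained only where $|x-a_1|\leq C\sqrt{K\tau}$, and similarly for
$f$. For small $\tau$, therefore, $|f+1|$, $|g-1|$ and both Lipschitz constants
are at most $\sigma$. The part $|x|<M$ of this strip is an
$(M,\sigma)$-corridor of width $2$.

Take these corridors at a maximal $10M$-separated subset of $F$. By the density
bound at flat points and by \eqref{eq:lower-length}, their number is between
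$\Lambda/(60M)$ and $C\Lambda/M$. In particular $|\Omega|\geq\Lambda/30$. Their
ends form a family $\Sigma$ of clean cuts of width $2$.

Consider a component of $\Omega\setminus\Sigma$ that is not one of the
corridors. Suppose that it contains a point $z$ at distance more than $100M$
from all bad cells. Then $z$ is within $2$ of a flat point, so it lies in a
strip as above. Every point of $\Gamma$ within $90M$ of $z$ is within $1/2$ of
a flat point, and hence within $10M+1$ of the center of a corridor. Thus
corridors cross the strip on both sides of $z$. The component is the part of
the strip between two cuts, and it is simply connected.

Let $G$ be the union of the components of $\Omega\setminus\Sigma$ that are not
simply connected. We have shown that $G$ lies within $100M$ of the bad cells.
It therefore meets at most $CM^2\theta\Lambda$ cells.

\step{Step 2: $t\geq t_0$.}
Put $\delta=\gamma/t$, where $\gamma\leq t_0^2$. By Theorem~\ref{thm:cut}(b), we
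may replace $\Omega$ by $\Omega\setminus\Sigma$ and the energy by
$(1+\delta)^{\pm1}t^2$. This costs at most
\[
 \frac{C\Lambda}M\bigl(t+\log^2(t/\gamma)\bigr)\leq\frac{C\Lambda t}{\gamma M}
\]
eigenvalues, and it changes the Weyl term by at most $C\gamma\Lambda t$.

By Proposition~\ref{prop:corridor}, the corridors together gain at least
$c_1\Lambda t$ for either boundary condition, with $c_1>0$ absolute. By
Theorem~\ref{thm:transport}, the other simply connected components lose
nothing. On $G$ we use Proposition~\ref{prop:junction} and $N^N_G\geq N^D_G$.
Adding up, both $W_\Omega-N^D_\Omega$ and $N^N_\Omega-W_\Omega$ are at least
\[
 \Lambda t\Bigl(c_1-C\gamma-\frac C{\gamma M}-CM^2\theta\Bigr).
\]
Choose $\gamma$ small, then $M$ large, and finally $\theta$ small. The last
expression is then at least $c_1\Lambda t/2$.

\step{Step 3: the Dirichlet count for $t\leq t_0$.}
Use a grid of squares $Q$ of side $s=2/t$, and call $Q$ \emph{dense} if
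$|\Omega\cap Q|>s^2/2$. Extend $u\in H^1_0(\Omega)$ by zero. If $Q$ is not
dense, or if $u$ has mean zero on $Q$, the Poincar\'e inequality gives
\[
 \int_Q|\nabla u|^2\geq\frac{\pi^2t^2}{8}\int_Q|u|^2.
\]
Since $\pi^2>8$, the count $N^D_\Omega(t^2)$ is at most the number of dense
squares.

By \eqref{eq:lower-length}, a dense square satisfies
$s^2\leq C\HH(\Gamma\cap3Q)\leq C\Lambda$. For small $\varepsilon$ this implies
$5s\leq\rho$. If $3Q$ contained a flat point, we would have
$\HH(\Gamma\cap3Q)\leq15s$ and hence $s\leq C$. This is excluded when $t_0$ is
small. Consequently there are at most $C\theta\Lambda t^2$ dense squares, and
for small $\theta$,
\[
 W_\Omega(t^2)-N^D_\Omega(t^2)\geq\tfrac12W_\Omega(t^2)\geq c\Lambda t^2.
\]

\step{Step 4: the Neumann count for $t\leq t_0$.}
Let $10\leq r\leq\rho/4$. At a flat point $a$ we have
$|\Omega\cap B(a,r)|\leq Cr$ by the density bound, and
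$|\Omega\cap B(a,r/2)|\geq cr$ by connectedness. So the function
$(1-|x-a|/r)_+$ has Rayleigh quotient at most $C_3^2/r^2$, with $C_3$ absolute.
A maximal $2r$-separated subset of $F$ provides at least $\Lambda/(12r)$ such
functions with disjoint supports.

Take $r=C_3/t$. If $r\leq\rho/4$, then $N^N_\Omega(t^2)\geq c\Lambda t$, whereas
$W_\Omega(t^2)\leq C\Lambda t^2$. For small $t_0$ the difference is at least
$c\Lambda t/2$. If $r>\rho/4$, then
\[
 W_\Omega(t^2)\leq C\varepsilon L/r_0^2\leq\tfrac12
\]
for small $\varepsilon$, and $\Lambda t\leq CL/r_0$. The constant eigenfunction
now gives $N^N_\Omega-W_\Omega\geq1/2\geq c(r_0/L)\Lambda t$.

\step{Step 5: conclusion.}
Since $\Lambda t=L\sqrt E$ and $\Lambda t^2=L\varepsilon E$, Steps~2--4 prove
\eqref{eq:main}. At $E=\lambda_k$ the first inequality gives
$k<W_{\Omega_\varepsilon}(\lambda_k)$. For $k\geq1$ we have $\mu_k>0$, and
$N^N_{\Omega_\varepsilon}(E)\leq k$ for $E<\mu_k$. Letting $E\uparrow\mu_k$ in
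the second inequality gives $W_{\Omega_\varepsilon}(\mu_k)<k$.
\end{proof}

\end{document}
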